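\documentclass{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{axiom}[theorem]{Axiom}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{{\mathbb Z_p}}
\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\Ainf}{{\mathbf A_{\mathrm{inf}}}}
\newcommand{\tB}{\widetilde{\mathbf B}}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\tD}{\widetilde D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
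\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\nn}{{N_\nabla}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Tay}{\mathrm{Tay}}

\begin{document}
\title{Cohomology of $(\varphi,\tau)$-modules at finite level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Zhao showed that the $(\varphi,N_\nabla)$-complex of a $(\varphi,\tau)$-module over the Robba ring computes the direct limit of Galois cohomology along the Kummer tower. We show that the same complex, taken on a suitable annulus, computes the cohomology of the single layer $K(\pi^{1/p^n})$. This holds for all $n\ge0$ in the semistable case, in a sharp range given by ramification in the de Rham case, and for $n\ge 2\lceil\log_2d\rceil+37$ for every Galois representation of dimension $d$. Some restriction on $n$ is necessary. We remove it by replacing $N_\nabla$ with a universal operator of infinite order. The resulting three-term complex consists of copies of the module and computes the cohomology of $G_K$, for every prime and all slopes.
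\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $\bk$ is perfect of characteristic $p$. The complex that Herr \cite{Her98} attached to a $(\varphi,\Gamma)$-module has two virtues. Its terms are copies of one module over a ring of series in one variable, and its cohomology is exactly that of $G_K$. We want both virtues for Caruso's $(\varphi,\tau)$-modules \cite{Car13} over the Robba ring. For these modules the cyclotomic tower is replaced by a Kummer tower $K_n=K(\pi^{1/p^n})$.

The complexes of Tavares Ribeiro \cite{TR11} and Zhao \cite{Zha}, and their versions over the Robba ring due to Gao and Zhao \cite[Thms.~1.6, 1.9]{GZ}, compute Galois cohomology but involve perfect period rings. Those with three terms require $p>2$ and have a term that is only defined as a kernel. The recent prismatic Herr complexes of Du and Zhao \cite{DZ}, which describe Bloch--Kato groups of semistable lattices, also have such a term. Gao and Zhao do construct one complex from the module alone, using a differential operator $\nn$. It computes only the direct limit over $n$ of the cohomology of $G_{K_n}$.

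In \S\ref{ss:I} we separate the layers of this limit. In \S\ref{ss:II} we modify $\nn$ so as to reach the bottom layer for every module. The prime $p$ and the field $\bk$ are arbitrary throughout.

\subsection{The $(\varphi,\nn)$-complex}

\begin{notation}\label{n:intro}
Let $K_0=W(\bk)[1/p]$ and $e=[K:K_0]$. Fix a uniformizer $\pi$ with Eisenstein polynomial $E(u)$, and compatible $p^n$-th roots $\pi_n$ of $\pi$. Write $K_n=K(\pi_n)$, which is to be read as $K$ when the index $n$ takes the value $0$. Let $K_\infty=\bigcup_nK_n$ and $G_\infty=G_{K_\infty}$. The ramification groups $G_K^x$ are in the upper numbering, $G_K^0$ being inertia.

Let $\cR_n$ be the ring of Laurent series in $u$ over $W(\bk)[1/p]$ that converge on $r\le|u|<1$ for some $r<|\pi_n|$. The Robba ring is $\cR=\bigcup_n\cR_n$. Its Frobenius, with $\varphi(u)=u^p$, maps $\cR_n$ to $\cR_{n+1}$. Put $\lambda=\prod_{j\ge0}\varphi^j(E(u)/E(0))$.

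By a \emph{$(\varphi,\tau)$-module} $D$ we mean one over $\cR$, of arbitrary slopes, whose Galois action is pro-analytic. These are equivalent to $B$-pairs \cite[Thm.~4.6]{GZ}. We write $W$ for the $B$-pair of $D$, and regard Galois representations as $B$-pairs. The module $D$ carries an operator $\nn$ lying over $\lambda u\frac{d}{du}$ \cite[Prop.~4.15]{GZ}.
\end{notation}

\begin{defn}
A \emph{model of level $n$} of $D$ is an $\nn$-stable finite free $\cR_n$-submodule $M$ such that $\cR\otimes M=D$ and $\varphi(M)$ generates $M'=\cR_{n+1}M$. Its complex is
\[
C_{\varphi,\nn}(M):=\quad\Big[M\xrightarrow{\varphi-1,\ \nn}M'\oplus M\xrightarrow{-\nn,\ \frac{pE(u)}{E(0)}\varphi-1}M'\Big].
\]
\end{defn}

Taking $M=M'=D$ gives the complex $C_{\varphi,\nn}(D)$ of Gao and Zhao. Their theorem \cite[Thm.~1.12]{GZ} reads
\begin{equation}\label{eq:GZ}
C_{\varphi,\nn}(D)\simeq\varinjlim_n\RG(G_{K_n},W).
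\end{equation}

\subsection{Cohomology I: $\varphi+\nn$ on one annulus}\label{ss:I}
In Axiom~\ref{ax} we attach to $W$ an integer $n(W)\ge0$, its \emph{level}. It is the first layer at which the Galois action is analytic in a suitable basis.

\begin{theorem}[cf.~\S\ref{s:axiom}]\label{t:A}
For every $n\ge n(W)$, the module $D$ has a canonical model $M_n$ of level $n$, and there is a natural quasi-isomorphism
\[
C_{\varphi,\nn}(M_n)\simeq\RG(G_{K_n},W).
\]
We have $M_{n+1}=\cR_{n+1}M_n$, and the inclusions of complexes induce the restriction maps on cohomology.
\end{theorem}

The union over $n$ gives back \eqref{eq:GZ}. The next theorem makes the range of $n$ explicit.

\begin{theorem}[cf.~\S\ref{s:dR}, \S\ref{s:all}]\label{t:B}
\hfill
\begin{enumerate}
\item If $W$ is de Rham, then $n\ge n(W)$ if and only if $G_K^{e(n+\frac p{p-1})}$ acts trivially on $D_{\mathrm{pst}}(W)$.
\item If $V$ is any $\Qp$-representation of $G_K$ of dimension $d\ge1$, then $n(V)\le2\lceil\log_2d\rceil+37$.
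\end{enumerate}
\end{theorem}

In particular, if $V$ is semistable, or becomes so over a tame extension, then the first-order complex $C_{\varphi,\nn}(M_0)$ computes $\RG(G_K,V)$ itself.

\begin{proof}[Sketch of main ideas]
We identify $G_K/G_\infty$ with $\Zp$ and view both vectors and cocycles as functions on $\Zp$. The orbit functions of the powers $u^\alpha$, $\alpha\in\Z[1/p]$, are eigenfunctions of translation. The eigenvalues for different classes of $\alpha$ modulo $\Z$ are far apart. This lets us project a locally analytic vector or cocycle onto its part with integral exponents. The first projection gives $M_n$, and the second gives the comparison.
\end{proof}

\begin{remark}[Sharpness]
For each $n$ there is a representation of dimension $p^{n+1}$ with finite image, trivial on $G_K^x$ for all $x>e(n+\frac p{p-1})$, for which \emph{no} model of level $n$ computes $\RG(G_{K_n},-)$; see Prop.~\ref{p:sharp}. So the ramification bound in (1) cannot be relaxed, and logarithmic growth in (2) is unavoidable. We do not claim that the constants $2$ and $37$ are optimal, and we have no closed formula for $n(W)$ outside the de Rham case.
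\end{remark}

\subsection{Cohomology II: $\varphi+\Theta$}\label{ss:II}
One would like $\RG(G_K,W)$ with no hypothesis on $W$. The triple $(D,\varphi,\nn)$ cannot give this, since it does not even determine $H^0(G_K,W)$ (Prop.~\ref{p:sharp}). It is enough to change the operators.

\begin{theorem}[cf.~\S\ref{s:Theta}]\label{t:C}
Every $(\varphi,\tau)$-module $D$ carries functorial $\Qp$-linear operators $\Theta$ and $\Phi$, with $\Theta\varphi=\Phi\Theta$, such that there is a natural quasi-isomorphism
\[
C_{\varphi,\Theta}(D):=\quad\Big[D\xrightarrow{\varphi-1,\ \Theta}D\oplus D\xrightarrow{-\Theta,\ \Phi-1}D\Big]\ \simeq\ \RG(G_K,W).
\]
\end{theorem}

For $p>2$ the operator has the form $\Theta=\sum_{k\ge1}\ell_k(0)\,([\varepsilon^{1/p}]-1)^{-k}(\tau-1)^k$, with coefficients $\ell_k(0)\in\Ainf$ that do not depend on $D$. The sum preserves $D$, although $\tau$ does not.

\begin{remark}[Earlier work and borrowed ideas]
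\hfill
\begin{enumerate}
\item We use the results on locally analytic vectors of Gao--Poyeton \cite{GP21} and Porat \cite{Por24} that also underlie \eqref{eq:GZ}. The operator $\nn$ goes back to Kisin \cite{Kis06}. Its relation with restriction to the groups $G_{K_n}$ was studied by Poyeton \cite{Poy}. For Tate twists, Colmez and Nizio{\l} \cite{CN17} compared differential complexes on Kummer annuli with Galois cohomology.
\item Our projection is a Galois-theoretic analogue of the Frobenius antecedents of Christol--Dwork \cite{CD94}. Recovering imperfect rings from the regularity of orbits is an idea of Berger--Rozensztajn \cite{BR22}; see Yuan \cite{Yuan} for the Kummer tower in characteristic $p$. For finite $\bk$, Gao and Liu \cite{GL20} bounded the radius of overconvergence of \'etale $(\varphi,\tau)$-modules in terms of $p$, $e$, $[\bk:\mathbb F_p]$ and $d$.
\item The recipe for $\Theta$ is to take one coefficient in a $\delta$-basis of a prismatic envelope. It is due to Antieau--Krause--Nikolaus \cite{AKN}, who, building on work of Liu and Wang, used it for the syntomic cohomology of $\mathcal O_K$ and its quotients. What we add is that a logarithmic variant acts on every $(\varphi,\tau)$-module over $\cR$ and computes its Galois cohomology.
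\end{enumerate}
\end{remark}

\subsection{Structure of the paper}
In \S\ref{s:not} we fix notation and state the results that we quote. In \S\ref{s:dec} we prove the decompletion statements. In \S\ref{s:axiom} we define the level and prove Thm.~\ref{t:A}. The two parts of Thm.~\ref{t:B} are proved in \S\ref{s:dR} and \S\ref{s:all}. Thm.~\ref{t:C} is proved in \S\ref{s:Theta}, which depends only on \S\ref{s:not} and \S\ref{s:dec}. The counterexamples are in \S\ref{s:final}.

\section{Notations: rings, modules and orbit functions}\label{s:not}

\subsection{Rings}
Let $C$ be the completion of $\overline K$. Let $v$ be the valuation on $C^\flat$ with $v(\pi^\flat)=1/e$, where $\pi^\flat=(\pi_n)_n$, and let $\varepsilon\in C^\flat$ be a compatible system of primitive $p$-power roots of unity. Put
\[
u=[\pi^\flat],\qquad q=[\varepsilon],\qquad\mu_m=q^{1/p^m}-1,\qquad\xi=\mu_0/\mu_1,\qquad t=\log q .
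\]
The element $E(u)/\xi$ is a unit of $\Ainf$.

For $s>0$ let $w_s(\sum p^i[x_i])=\inf_i(i+sv(x_i))$. In \cite{GZ} this is $W^{[r,r]}$ with $s=(p-1)/pr$. All intervals have rational endpoints, and $I$ always denotes a compact interval in $(0,\infty)$. Let $\tB^I$ be the completion of $\Ainf[1/p,1/u]$ for $\min_{s\in I}w_s$. A superscript $s$ stands for $[s,s]$.

We use the following standard facts (see \cite[\S5]{KL15} and \cite[\S2]{GP21}). The valuation $w_s$ is multiplicative, $G_K$-invariant and concave in $s$. The rings $\tB^I$ are domains and form a sheaf in $I$, and $\tB^{[s,s']}$ is a closed subring of $\tB^s\times\tB^{s'}$. Frobenius is an isomorphism $\tB^I\to\tB^{I/p}$, with $w_{s/p}\circ\varphi=w_s$. The $G_\infty$-invariants of $\tB^I$ are the convergent sums
\[
x=\sum_{\alpha\in\Z[1/p]}x_\alpha u^\alpha,\qquad x_\alpha\in W(\bk)[1/p],\qquad\text{and}\qquad w_s(x)=\min_\alpha\big(v_p(x_\alpha)+s\alpha/e\big).
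\]
Let $x^{(m)}$ be the part of this sum in which $\alpha$ has exact denominator $p^m$. The sums with $x=x^{(0)}$ form a principal ideal domain $\bB^I$, the ring of functions on the annulus $ev_p(u)\in I$. Put $\Lambda=\Z[1/p]\cap[0,1)$ and $\bB^I_\infty=\bigoplus_{\alpha\in\Lambda}u^\alpha\bB^I$.

For $x\ne x'$ in $\mathcal O_C^\flat$, the Witt components of $[x]-[x']$ are divisible by $x-x'$. Thus
\begin{equation}\label{eq:teich}
[x]-[x']=[x-x']+\sum_{i\ge1}p^i[d_i],\qquad v(d_i)\ge p^{-i}v(x-x').
\end{equation}
If $sv(x-x')<\frac p{p-1}$ on $I$, the first term dominates, and $[x]-[x']$ is a unit of $\tB^I$. So for $I\subset(0,p)$ the $\mu_m$ with $m\ge1$ are units. For $s<p$ the numbers $\nu_m=w_s(\mu_m)$ are
\begin{equation}\label{eq:nu}
\nu_0=\min(1,s)+\frac s{p-1},\qquad\nu_m=\frac s{p^{m-1}(p-1)}\quad(m\ge1).
\end{equation}
Since $t=\mu_1\xi\prod_{j\ge1}(\varphi^j(\xi)/p)$, the quotient $t/\lambda$ is also a unit when $I\subset(0,p)$. If $s\notin p^\Z$, then $t\in(\tB^s)^\times$ and $\lambda\in(\bB^s)^\times$. If $1/p<s<p$, then $w_s(t)=\nu_0$.

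\subsection{Modules}
For $I$ close to $0$, the module $D$ gives a free $\bB^I$-module $D^I$ and a semilinear $G_K$-module $\tD^I=\tB^I\otimes D^I$. The elements of $D^I$ are $G_\infty$-invariant and locally analytic. Using $\varphi^{-1}$ we define $\tD^I$ for all $I$, with isomorphisms $\varphi:\tD^I\to\tD^{I/p}$.

Let $J$ be $(0,s]$, or $[s',s]$ with $s'\le s/p$. Let $R_J$ be the total complex of continuous $G_K$-cochains with values in
\[
\big[\tD^J\xrightarrow{\varphi-1}\tD^{J\cap J/p}\big].
\]
Restriction maps between the $R_J$ are quasi-isomorphisms, and each $R_J$ computes $\RG(G_K,W)$. See \cite[Prop.~6.3.19]{KL15} and the proof of \cite[Thm.~10.13]{GZ}.

Let $K_{\mathrm{cyc}}$ be the $p$-cyclotomic extension and $L=K_\infty K_{\mathrm{cyc}}$. A subscript $L$ denotes $G_L$-invariants. Let $\nabla_\gamma$ span the Lie algebra of $\Gal(L/K_\infty)$. We quote the following results.

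\begin{theorem}\label{t:input}
\hfill
\begin{enumerate}
\item Let $F\in\{K_\infty,K_{\mathrm{cyc}},L\}$ and $i\ge1$. Then $p$ kills $H^i$ of $G_F$ with coefficients in the unit ball of $\tB^I$ \emph{(\cite[Lem.~6.11]{GZ}, \cite[Prop.~5.8]{Por24})}.
\item For $I$ close to $0$, the $\Gal(L/K)$-representation $\tD^I_L$ has no higher locally analytic vectors \emph{(\cite{Por24}, \cite[Example~3.15]{GZ})}.
\item For $I$ close to $0$, $\nabla_\gamma$ is surjective on the locally analytic vectors of $\tB^I_L$ \emph{(\cite[Thm.~5.3.5]{GP21}, \cite[Prop.~8.1]{GZ})}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:fund}
Let $\cM$ be a vector bundle on the annulus $(0,s]$. Let $f:\cM^I\to\cM^{I/p}$ be additive maps compatible with restriction. Then restriction is a quasi-isomorphism
\[
\big[\cM^{(0,s]}\xrightarrow{f-1}\cM^{(0,s/p]}\big]\longrightarrow\big[\cM^{[s/p,s]}\xrightarrow{f-1}\cM^{s/p}\big].
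\]
\end{lemma}
\begin{proof}
Put $s_j=s/p^j$ and $I_j=[s_{j+1},s_j]$. Suppose that $x_0\in\cM^{I_0}$ and $z\in\cM^{(0,s_1]}$ satisfy $(f-1)x_0=z$ on the circle $s_1$. The sections $x_j=f(x_{j-1})-z$ over $I_j$ glue to the unique extension $x$ of $x_0$ with $(f-1)x=z$. This gives bijectivity on $H^0$ and injectivity on $H^1$.

Now let $z\in\cM^{s_1}$. The annulus is quasi-Stein, so $H^1(\cM)=0$. Hence there are $x_j\in\cM^{I_j}$ with $x_j-x_{j-1}=f^{j-1}(z)$ on the circle $s_j$ for all $j\ge1$. The sections $x_j-f(x_{j-1})$ glue over $(0,s_1]$, and the result restricts to $z-(f-1)x_0$ on $s_1$.
\end{proof}

\subsection{Orbit functions}
Let $\chi$ be the cyclotomic character, and define $c:G_K\to\Zp$ by $g(u)=q^{c(g)}u$. Since $X^{p^n}-\pi$ is irreducible, $c$ identifies $G_K/G_\infty$ with $\Zp$, also when $p=2$. The action becomes $g\cdot a=c(g)+\chi(g)a$, and $G_{K_n}=c^{-1}(p^n\Zp)$.

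Let $G_K$ act on continuous functions $f:\Zp\to\tD^I$ by $(g*f)(g\cdot a)=g(f(a))$. The invariant functions are exactly the \emph{orbit functions} $o_x$ of the $G_\infty$-invariant vectors $x$, given by $o_x(c(g))=g(x)$. For example, the orbit function of $u^\alpha$ is $u^\alpha y^\alpha$, where $y^\alpha(a)=q^{\alpha a}$. In these terms
\[
\nn(x)=\frac\lambda t\,o_x'(0).
\]
Let $(Sf)(a)=f(a+1)$ and $\Delta=S-1$, so that $f=\sum_k\Delta^kf(0)\binom ak$. Extend $w_s$ to $\tD^I$ by choosing a basis. For $s\in I$ define the \emph{rate}
\[
\rho_s(f)=\liminf_{k\to\infty}\frac{w_s(\Delta^kf(0))}k .
\]
It does not depend on the basis.

\begin{lemma}\label{l:rate}
\hfill
\begin{enumerate}
\item The rate is concave in $s$ and invariant under $G_K$ and translations. We have $\rho_{s/p}(\varphi f)=\rho_s(f)$ and $\rho_s(f(p\,\cdot))\ge\rho_s(f)$. The rate of a sum or product is at least the minimum of the rates.
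\item $f$ is locally analytic if and only if $\rho_s(f)>0$ on $I$. For $\eta\ge0$, we have $\rho_s(f)>\eta+\frac1{p-1}$ if and only if $f$ is a power series over $\tD^s$ converging on $v_p(a)\ge-\eta'$ for some $\eta'>\eta$.
\item Suppose $\rho_s(f)>\frac1{p-1}$ on $I$. Then $f'$ and some primitive of $f$ have rates $\ge\rho_s(f)$. If $f'=0$, then $f$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
Concavity and the formula for $\varphi$ come from $w_s$. The rest of (1) holds because the $\binom ai$ with $i\le k$ span the $\Zp$-valued polynomials of degree $\le k$. Item (2) is Amice's theorem \cite{Ami64}; for its second part, the polynomials $k!\binom ak$ are an orthogonal basis on the disc $v_p(a)\ge-\eta'$, of valuations $-k\eta'$.

For (3), let $r>\frac1{p-1}$ and consider the Banach space of functions with $w_s(\Delta^kf(0))-kr\to\infty$. There $\Delta$ is surjective with kernel the constants. Moreover $\frac d{da}=\Delta\sum_{k\ge0}(-\Delta)^k/(k+1)$, and the series is an automorphism since $v_p(k+1)\le\frac k{p-1}$.
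\end{proof}

\begin{defn}\label{d:spaces}
We use three $G_K$-stable spaces of functions $\Zp\to\tD^I$:
\begin{align*}
\cL^I&=\{f\text{ locally analytic}\},\\
\cF^I&=\{f:\mu_1^{-k}\Delta^kf(0)\to0\}&&\text{for }I\subset(0,p),\\
\cA^I&=\Big\{f:\rho_s(f)>\tfrac{\max(1,s)}{p-1}\text{ for all }s\in I\Big\}&&\text{for }I\subset(1/p,p).
\end{align*}
We have $\cA^I\subset\cF^I\subset\cL^I$. By concavity, each condition can be checked at the endpoints of $I$. For $\cX\in\{\cL,\cF,\cA\}$ put
\[
D^I_\cX=\{x\in(\tD^I)^{G_\infty}:o_x\in\cX^I\}.
\]
\end{defn}

\section{Decompletion}\label{s:dec}

\subsection{Vectors}
In this subsection $I\subset(0,p)$.

\begin{lemma}\label{l:newton}
Let $A_m\in\mathbb R\cup\{\infty\}$, $m\ge0$, tend to $\infty$ and not all be infinite. Put $\cN(k)=\min_m(A_m+k\nu_m)$. There are infinitely many integers $k\ge1$ for which the minimizing index $m$ is unique. For the first such $k$ we have $\cN(k)\le\cN(1)+\sum_{m\ge1}\nu_m$, and the minimizing index is nonzero unless $k=1$.
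\end{lemma}
\begin{proof}
Let $m_k$ be the largest minimizing index at $k$. Then $\cN(k+1)-\cN(k)\le\nu_{m_k}$. As $\nu_m$ is strictly decreasing, every minimizing index at $k+1$ is $\ge m_k$. So a tie at $k+1$ forces $m_{k+1}>m_k$. Ties at all large $k$ would therefore make $\cN$ bounded, whereas $\cN(k)\to\infty$. Ties at $1,\dots,k-1$ give $m_l\ge l$ for $l<k$, which proves the last assertion.
\end{proof}

\begin{lemma}\label{l:la}
\hfill
\begin{enumerate}
\item If $x\in(\tB^s)^{G_\infty}$, then $w_s(\Delta^ko_{x^{(m)}}(0))\ge w_s(x^{(m)})+k\nu_m$, with equality for $m\ge1$.
\item Any basis $\be$ of $\tD^I$ contained in $D^I_\cL$ is a basis of $D^I_\cL$ over $\bB^I_\infty$. For $j\gg0$, $\varphi^j(\be)$ is a basis of $D^{I/p^j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Delta^ko_x(0)=\sum x_\alpha(q^\alpha-1)^ku^\alpha$. If $\alpha$ has exact denominator $p^m$, then $(q^\alpha-1)/\mu_m\equiv p^m\alpha$ modulo $\mu_m\Ainf$, and $p^m\alpha$ is a unit for $m\ge1$. This proves (1).

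Suppose that infinitely many $x^{(m)}$ are nonzero, and put $A_m=w_s(x^{(m)})$. Then $\cN(k)/k\to0$ and the minimizing indices tend to infinity. By Lem.~\ref{l:newton}, $w_s(\Delta^ko_x(0))=\cN(k)$ for infinitely many $k$, so $\rho_s(o_x)=0$. Hence the scalars with locally analytic orbit are exactly those in $\bB^I_\infty$.

The inverse of a locally analytic function $\Zp\to\GL_d(\tB^I)$ is locally analytic. So the coordinates in $\be$ of an element of $D_\cL^I$ lie in $\bB^I_\infty$. Finally, compare $\be$ with a basis of $\varphi^{-j_0}(D^{I/p^{j_0}})$. The transition matrix lies in $\GL_d(\bB^I[u^{1/p^j}])$ for $j\gg0$, which gives the last assertion.
\end{proof}

By (1), orbit functions of elements of $\bB^I$ have rate $\ge\nu_0$. So by \eqref{eq:nu}, $D^I_\cF$ and $D^I_\cA$ are $\bB^I$-modules, and $y^{\pm1}$ preserves $\cF^I$ and $\cA^I$.

\begin{lemma}[Separation of exponents]\label{l:sep}
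Let $\Lambda_m=\Lambda\cap p^{-m}\Z$ and
\[
Q_m(S)=\prod_{0\ne\alpha\in\Lambda_m}\frac{S-q^\alpha}{1-q^\alpha}\in\tB^I[S].
\]
If $f=\sum_{\alpha\in\Lambda_m}y^\alpha f_\alpha$ with $f_\alpha\in\cF^I$, then $Q_m(S)^{p^j}f\to f_0$ uniformly as $j\to\infty$. Consequently the sum $\sum_{\alpha\in\Lambda}y^\alpha\cF^I$ is direct.
\end{lemma}
\begin{proof}
Put $\vartheta=\Delta/\mu_1$. Then $\vartheta^jh\to0$ for every $h\in\cF^I$. We have $Q_m(S)(y^\beta h)=y^\beta Q_{m,\beta}(\vartheta)h$, where
\[
Q_{m,\beta}(X)=\prod_{\alpha\ne0}\frac{q^\beta-q^\alpha+q^\beta\mu_1X}{1-q^\alpha}.
\]
If $\alpha-\beta$ has exact denominator $p^i$ with $i\ge1$, then $q^\beta-q^\alpha\in\mu_i\Ainf^\times$, and $\mu_i$ divides $\mu_1$. So $Q_{m,0}\in1+X\Ainf[X]$.

For $\beta\ne0$, the products $\prod_{\alpha\ne\beta}(q^\beta-q^\alpha)$ and $\prod_{\alpha\ne0}(1-q^\alpha)$ agree up to a unit. The factor $\alpha=\beta$ then gives $Q_{m,\beta}\in\frac{\mu_1X}{q^\beta-1}\Ainf[X]\subset X\Ainf[X]$.

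Thus $Q_{m,\beta}^{p^j}$ tends $(p,X)$-adically to $1$ if $\beta=0$, and to $0$ otherwise. For directness, apply this to the functions $y^{-\alpha}f$.
\end{proof}

\begin{prop}\label{p:basis}
Let $\cX\in\{\cF,\cA\}$.
\begin{enumerate}
\item A basis of $\tD^I$ contained in $D^I_\cX$ is a basis of $D^I_\cX$ over $\bB^I$. If there is one, then $D^I_\cL=\bigoplus_{\alpha\in\Lambda}u^\alpha D^I_\cX$.
\item Such a basis exists as soon as $D^I_\cX$ generates $\tD^I$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lem.~\ref{l:sep}, the map $\bB^I_\infty\otimes_{\bB^I}D^I_\cX=\bigoplus u^\alpha D^I_\cX\to D^I_\cL$ is injective. With Lem.~\ref{l:la}(2) this gives (1).

For (2), take a finitely generated submodule of $D^I_\cX$ that generates $\tD^I$. It is torsion free, hence free. Its rank is at most $d=\operatorname{rank}D$, because $D^I_\cL$ is free of rank $d$ over the domain $\bB^I_\infty$. So any basis of it is a basis of $\tD^I$.
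\end{proof}

\subsection{Cocycles}

\begin{construction}
For $\cX$ as in Def.~\ref{d:spaces}, put
\[
Z(\cX^I)=\big[(\cX^I)^{G_K}\longrightarrow(\cX^I/\text{constants})^{G_K}\big].
\]
Send $f$ in degree $0$ to $f(0)$, and $f$ in degree $1$ to the cocycle $g\mapsto f(c(g))-f(0)$. This makes $Z(\cX^I)$ a subcomplex of the continuous cochains $C^\bullet(G_K,\tD^I)$, compatibly with $\varphi$ and with restriction in $I$.

The inclusion is bijective on $H^0$. It is also injective on $H^1$. Indeed, if $f(c(g))-f(0)=gx-x$ for all $g$, then $x$ is fixed by $G_\infty$ and $o_x\in\cX^I$.
\end{construction}

\begin{prop}\label{p:lacoh}
The inclusion $Z(\cL^I)\subset C^\bullet(G_K,\tD^I)$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
Using $\varphi$ we may take $I$ close to $0$. The $(\varphi,\Gamma)$-module of $W$ gives a basis of $\tD^I$ fixed by $G_{K_{\mathrm{cyc}}}$. By Thm.~\ref{t:input}(1), the cohomology of $\tD^I$ can therefore be computed on $\Gal(L/K)$ or on $\Gal(K_{\mathrm{cyc}}/K)$. The latter has an open subgroup $\Zp$, so $H^i=0$ for $i\ge2$.

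A class in $H^1$ gives an extension of $\Qp$ by $\tD^I_L$. By Thm.~\ref{t:input}(2), $1$ has a locally analytic lift $z$. The locally analytic vectors of $\tD^I_L$ are spanned by $D^I$ over those of $\tB^I_L$. So by Thm.~\ref{t:input}(3) we can arrange $\nabla_\gamma z=0$. Then $z$ is fixed by an open subgroup of $\Gal(L/K_\infty)$, and after averaging by the whole group. The function $o_z-z\in\cL^I$ represents the class.
\end{proof}

\section{Axiom: analytic bases and $(\varphi,\nn)$-cohomology}\label{s:axiom}

\begin{axiom}\label{ax}
Say that $W$ is \emph{$0$-analytic} if $D^s_\cA$ generates $\tD^s$ for some $s\in(1,p)$. Say that $W$ is \emph{$n$-analytic} if its restriction to $G_{K_n}$ is $0$-analytic with respect to the uniformizer $\pi_n$. By Prop.~\ref{p:basis}, this means that for some $s\in(1,p)$ the module $\tD^s$ has a $G_\infty$-invariant basis whose vectors $x$ satisfy
\[
\rho_s\big(a\mapsto o_x(p^na)\big)>\frac s{p-1}.
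\]
The \emph{level} $n(W)$ is the least such $n$. By Lem.~\ref{l:rate}, any basis in $D^s_\cL$ works for $n\gg0$, and $W$ is $n$-analytic for all $n\ge n(W)$.
\end{axiom}

\begin{prop}\label{p:model}
Suppose that $D^{s_0}_\cA$ generates $\tD^{s_0}$, with $1<s_0<p$. There is a vector bundle $\cM$ on $(0,s_0]$ with $\tB^I\otimes\cM^I=\tD^I$ and the following properties:
\begin{enumerate}
\item $\cM^I=D^I_\cA$ for $I\subset(1/p,s_0]$;
\item $\varphi(\cM^I)$ generates $\cM^{I/p}$;
\item $\cM^I=D^I$ for $I$ close to $0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $I_0=[s_0/p,s_0]$. Since $\varphi(D^{s_0}_\cA)\subset D^{s_0/p}_\cA$, Prop.~\ref{p:basis} applies at both endpoints $s$ of $I_0$. Let $x\in D^{I_0}_\cL$. For $m$ large we can write $x=\sum_{\alpha\in\Lambda_m}u^\alpha x_{\alpha,s}$ at both endpoints, with $x_{\alpha,s}\in D^s_\cA$.

By Lem.~\ref{l:sep}, the elements $(Q_m(S)^{p^j}o_x)(0)\in\tD^{I_0}$ converge to $x_{0,s}$ at each endpoint. So they converge in $\tD^{I_0}$, and the limit $\Pi(x)$ lies in $D^{I_0}_\cA$. We have $x=\sum_{\alpha\in\Lambda_m}u^\alpha\Pi(u^{-\alpha}x)$, as one checks at the endpoints. Hence $D^{I_0}_\cA$ generates $\tD^{I_0}$ and contains a basis $\be$.

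Let $\cM^{I_0/p^j}$ be the span of $\varphi^j(\be)$. On the circle $s_0/p$, both $\be$ and $\varphi(\be)$ are bases of $D^{s_0/p}_\cA$. So these modules glue, and (2) holds. Item (3) is Lem.~\ref{l:la}(2).

For (1), the rate condition holds for $\be$ on $I_0$. For $1/p<s\le s_0/p$ it holds for $\varphi(\be)$, whose rate exceeds $\frac{ps}{p-1}$. Now apply Prop.~\ref{p:basis}(1).
\end{proof}

\begin{prop}\label{p:local}
In this situation, let $I\subset(1/p,s_0]$ have endpoints different from $1$. Then $\nn$ preserves $\cM^I$, and
\[
\big[\cM^I\xrightarrow{\nn}\cM^I\big]\cong Z(\cA^I)\subset C^\bullet(G_K,\tD^I),
\]
where the inclusion is a quasi-isomorphism.
\end{prop}
\begin{proof}
\textbf{Step 1.} (The isomorphism.) Let $\omega=o_\lambda/t$, so that $\omega(c(g))=\chi(g)g(\lambda/t)\in(\tB^I)^\times$. At the endpoints of $I$, both $\lambda$ and $t$ are units, so $\omega^{\pm1}$ has rate $\ge\nu_0$. By Lem.~\ref{l:rate}(3), $f\mapsto\omega f'$ is a bijection $\cA^I/\text{constants}\to\cA^I$. It is equivariant, since
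\[
g*\omega=\chi(g)^{-1}\omega,\qquad(g*f)'=\chi(g)^{-1}\,g*(f').
\]
Taking invariants gives the isomorphism.

\textbf{Step 2.} (A retraction.) Let $\cP=\bigoplus_{0\ne\alpha\in\Lambda}y^\alpha\cA^I$. It is stable under $G_K$ and translations, and it contains no nonzero constant. We have $\Delta(y^\alpha h)=y^\alpha(q^\alpha-1+q^\alpha\Delta)h$. The operator in brackets is inverted on $\cA^I$ by a geometric series, because $w_s(q^\alpha-1)\le\frac s{p-1}$. So $\Delta$ is bijective on $\cP$.

Let $h\in\cL^I$ with $h'\in\cP$. Choose $H\in\cL^I$ with $\Delta H=h$; it is unique up to a constant. Since $\Delta H'\in\cP$, there is a unique constant $\mathrm{pr}(h)$ with
\[
H'\in\mathrm{pr}(h)+\cP .
\]
The map $\mathrm{pr}$ is additive and is the identity on constants.

We claim that it is equivariant. Put $\theta_g=(S^{\chi(g)}-1)/\Delta\in\Zp[[\Delta]]$. This operator preserves $\cL^I$, commutes with differentiation, and multiplies constants by $\chi(g)$. It also preserves $\cP$, because $\cP=\Delta\cP$. Now $g*h=(S^{\chi(g)}-1)(g*H)=\Delta\theta_g(g*H)$, and
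\[
\big(\theta_g(g*H)\big)'=\chi(g)^{-1}\theta_g(g*H')\in g(\mathrm{pr}(h))+\cP .
\]
This proves the claim.

\textbf{Step 3.} (Surjectivity on $H^1$.) By Prop.~\ref{p:lacoh}, it remains to show that any $f\in Z^1(\cL^I)$ is cohomologous to an element of $Z^1(\cA^I)$. The function $\omega f'$ is invariant. So it equals $o_x$ for some $x=\sum u^\alpha x_\alpha$ with $x_\alpha\in\cM^I$. By Step 1 there is $f_0\in Z^1(\cA^I)$ with $\omega f_0'=o_{x_0}$.

Then $h=f-f_0$ has $h'\in\cP$. As $g*h-h$ is constant, it equals $\mathrm{pr}(g*h-h)=g(\mathrm{pr}(h))-\mathrm{pr}(h)$. Hence $h-\mathrm{pr}(h)$ is invariant, and $h$ is a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
\textbf{Step 1.} (The case $n=0$.) Let $\cM$ be as in Prop.~\ref{p:model}. It is free, by Lazard's theorem. It is stable under $\nn$, by Prop.~\ref{p:local} and the identity $\nn\varphi=\frac{pE(u)}{E(0)}\varphi\nn$. So $M_0=\bigcup_{1<s\le s_0}\cM^{(0,s]}$ is a model of level $0$. By Prop.~\ref{p:model}(1) and (2), it is independent of choices and functorial in $W$.

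Let $C_s$ be the $(\varphi,\nn)$-complex formed with $\cM^{(0,s]}$ and $\cM^{(0,s/p]}$. Apply Lem.~\ref{l:fund} with $f=\varphi$ and with $f=\frac{pE(u)}{E(0)}\varphi$, and then Prop.~\ref{p:local}. We get quasi-isomorphisms
\[
C_s\longrightarrow\operatorname{Fib}\big(Z(\cA^{[s/p,s]})\xrightarrow{\varphi-1}Z(\cA^{s/p})\big)\longrightarrow R_{[s/p,s]}.
\]
For $1<s'<s$ the composite factors through $R_{[s'/p,s]}$, so it is compatible with $C_s\to C_{s'}$. The limit $s\to1$ gives $C_{\varphi,\nn}(M_0)\simeq\RG(G_K,W)$.

\textbf{Step 2.} (General $n$.) Apply Step 1 to $(K_n,\pi_n)$. The variable is now $u^{1/p^n}$, the module is $\varphi^{-n}(D)$, and the elements $E(u)$ and $\lambda$ do not change. Transport by $\varphi^n$. This gives an $\cR_n$-module $M_n\subset D$ with the operator $\frac{\varphi^n(\lambda)}\lambda\nn$. Since $\lambda/\varphi^n(\lambda)$ is a unit of $\cR_n$, the resulting complex is isomorphic to $C_{\varphi,\nn}(M_n)$. An $n$-analytic basis is $(n+1)$-analytic, so $M_{n+1}=\cR_{n+1}\varphi(M_n)=\cR_{n+1}M_n$.

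\textbf{Step 3.} (Restriction.) The comparison map sends a section $x$ in the source of $\nn$ to itself. It sends $x$ in the target of $\nn$ to the cocycle $f\circ c$ of $G_{K_n}$, where $f$ is the analytic primitive of $o_x/\omega$ on $p^n\Zp$ with $f(0)=0$. This recipe is defined over intervals in $(p^{-n-1},p^{-n}s]$, for $s>1$ close to $1$. After restriction to $G_{K_{n+1}}$, it glues with the recipe for $n+1$ over $(p^{-n-2},p^{-n}s]$. Since all the $R_J$ have the same cohomology, the last assertion follows.
\end{proof}

\section{Verification: the de Rham case}\label{s:dR}

Put $b=\frac{ep}{p-1}$ and $G^b=G_K^b$. The Herbrand function of $K(\pi_{j+1})/K(\pi_j)$ has a single break, at $p^jb$. Composing these functions gives
\begin{equation}\label{eq:ram}
G_{K_n}^{p^nb}=G_K^{e(n+\frac p{p-1})},\qquad G^bG_\infty=G_K,\qquad\psi_{K_\infty/K}(b)=b.
\end{equation}
Let $\bE=\bk((\pi^\flat))$. The theory of the field of norms \cite{Win83} gives $G_\infty=G_\bE$ and $G^b\cap G_\infty=G_\bE^b$.

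A finite Galois extension $\bE'/\bE$ defines a Galois extension of Robba rings, and for small $s$ a Galois extension $\bB'^s\subset\tB^s$ of $\bB^s$. The derivation $\partial=u\frac d{du}$ extends to it. For a section $x$ of a module with connection, put
\[
\Tay_x(y)=\sum_{k\ge0}\binom\partial k(x)\,(y-1)^k .
\]

\begin{lemma}\label{l:y}
Let $1<s<p$. Then $f\in\cA^s$ if and only if $f(a)=P(q^a)$, where $P$ is a power series in $y-1$ over $\tD^s$ that converges on $w_s(y-1)\ge r$ for some $r<\frac p{p-1}$.
\end{lemma}
\begin{proof}
Use Lem.~\ref{l:rate}(2) with $\eta=\frac{s-1}{p-1}$. The element $t$ is a unit and $w_s(t)-\eta=\frac p{p-1}$. The substitutions $y=\exp(ta)$ and $a=t^{-1}\log y$ exchange the discs $w_s(ta)\ge r$ and $w_s(y-1)\ge r$ whenever $r>\frac1{p-1}$.
\end{proof}

\begin{lemma}\label{l:taylor}
Suppose that the largest upper break $b'\ge0$ of $\bE'/\bE$ satisfies $b'<b$. Let $b'/e<\beta<\frac p{p-1}$.
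\begin{enumerate}
\item For small $s$ and all $x\in\bB'^s$, the series $\Tay_x$ converges on $w_s(y-1)\ge s\beta$, and $g(x)=\Tay_x(q^{c(g)})$ for $g\in G^b$.
\item If $j\ge1$, $g\in G^b\cap G_{K_j}$ and $x\in\mathcal O_{\bE'}$, then $v(gx-x)\ge p^j$. The different of $\bE'/\bE$ has valuation $v<3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\bE'=\bk'((\bar X))$, let $N$ be the ramification index, and put $\bar Z_g=g\bar X/\bar X-1$. Let $i'=\psi_{\bE'/\bE}(b')/eN$. Thus $v(\bar Z_\sigma)\le i'$ for every $\sigma\ne1$ in the inertia group of $\bE'/\bE$.

\textbf{Step 1.} We show that $v(\bar Z_g)>i'$ for $g\in G^b$. This does not depend on the uniformizer $\bar X$. Let $F/K$ correspond to $\bE'$ under $G_K/G^b=G_\bE/G_\bE^b$. By \eqref{eq:ram}, $F_m=FK_m$ is totally ramified of degree $p^m$ over $F$. By \cite{Win83}, we may assume that the $j$-th component of $\bar X$ is $\lim_m\varpi_m^{p^{m-j}}$, with $\varpi_m$ a uniformizer of $F_m$. Also $\psi_{F_m/K}(b)=\psi_{F_m/K_m}(b)=\psi_{\bE'/\bE}(b)$ for $m\gg0$. The definition of the upper numbering (see \cite[Appendice]{Del84} for non-Galois extensions) gives
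\[
v_p(g\varpi_m/\varpi_m-1)\ge p^{-m}\psi_{\bE'/\bE}(b)/eN .
\]
Raise $g\varpi_m/\varpi_m$ to the power $p^{m-j}$, with $j$ large, and let $m\to\infty$. We get $v(\bar Z_g)\ge\psi_{\bE'/\bE}(b)/eN>i'$.

\textbf{Step 2.} By Hensel's lemma we can choose $\bar X$ so that $\pi^\flat=\bar h(\bar X)$ for a polynomial $\bar h$ over $\bk'$. Lift $\bar h$ to a polynomial $h$ over $W(\bk')$ that vanishes to order $N$ at $0$. The overconvergent Witt vectors are henselian, so $\bar X$ lifts to an overconvergent $X$ with $h(X)=u$. For small $s$, $\bB'^s$ consists of the convergent Laurent series in $X$. Write
\[
h(X(1+Z))/h(X)=1+\sum_{j\ge1}a_jZ^j,\qquad a_j\in W(\bk')[[X]].
\]
The sum is finite. The roots of $\sum\bar a_jZ^j$ of positive valuation are among the $\bar Z_\sigma$. So its linear term strictly dominates whenever $v(Z)>i'$.

We have $v(\bar a_1)=\sum_{\sigma\ne1}v(\bar Z_\sigma)$, the sum being over inertia. Herbrand's formula therefore reads $v(\bar a_1)+i'=b'/e$. By Step 1, for $g\in G^b$,
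\begin{equation}\label{eq:Zg}
v(\bar Z_g)=v(\varepsilon^{c(g)}-1)-v(\bar a_1),\qquad v(\bar a_1)<\tfrac p{p-1}.
\end{equation}
If $p^j\mid c(g)$, this gives $v(\bar Z_g)\ge\frac{p^{j+1}-p}{p-1}\ge p^j$. The different has valuation $v(\bar a_1)+\frac{N-1}{eN}<3$. This proves (2).

\textbf{Step 3.} Put $i=\beta-v(\bar a_1)>i'$. As $s\to0$ we have $w_s(a_j)/s\to v(\bar a_j)$. So for small $s$, $a_1$ is a unit and the linear term of $\sum a_jZ^j$ dominates on $w_s(Z)\ge si$. The equation $y-1=\sum a_jZ^j$ then defines an isomorphism of this disc with the disc $w_s(y-1)\ge s\beta$. Let $Z(y)$ be its inverse.

For small $s$ we also have $w_s(X/[\bar X]-1)\ge\frac12\ge si$. By \eqref{eq:teich} and \eqref{eq:Zg}, $w_s(gX/X-1)\ge si$ for all $g\in G^b$. Hence $gX=X(1+Z(q^{c(g)}))$. Finally, the substitution $X\mapsto X(1+Z(y))$ is the continuous homomorphism that lifts the identity and sends $u$ to $uy$. So it is $x\mapsto\Tay_x$, which proves (1).
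\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}(1)]
By \eqref{eq:ram} we may assume $n=0$. We may also assume $W\ne0$.

\textbf{Step 1.} (Reductions.) By \cite[\S2.3]{Ber08}, $W$ becomes semistable over a finite Galois extension $K'/K$. Let $\mathcal D$ be its filtered $(\varphi,N,\Gal(K'/K))$-module; tensor products with $\mathcal D$ are over its field of scalars. For $s\notin p^\Z$ the element $t$ is a unit, so $\tD^s=(\tB^s[\log u]\otimes\mathcal D)^{N=0}$. This is $\tB^s\otimes\mathcal D$, with the diagonal action twisted by $\exp(\pm c(g)tN)$. The twist and its inverse are polynomial in $c(g)$, so they do not affect rates. We may therefore replace the monodromy operator by $0$.

Let $\bE'/\bE$ be cut out by the action of $G_\infty$ on $\mathcal D$, and let $b'$ be its largest break. For small $s\notin p^\Z$ put $Y^s=(\bB'^s\otimes\mathcal D)^{G_\infty}$. This is a free $\bB^s$-module with $\bB'^s\otimes Y^s=\bB'^s\otimes\mathcal D$, and $\varphi(Y^s)$ generates $Y^{s/p}$. It carries the connection for which $\mathcal D$ is horizontal.

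\textbf{Step 2.} (Sufficiency.) Suppose that $G^b$ acts trivially on $\mathcal D$. Then $b'<b$. Choose $\beta$ as in Lem.~\ref{l:taylor}, and $s_0\in(1,p)$ with $r=s_0\beta<\frac p{p-1}$. Let $s=s_0/p^m$ with $m$ large. As $c(G^b)=\Zp$, we have $o_x(a)=\Tay_x(q^a)$ for all $x\in Y^s$ and $a\in\Zp$.

So for $x\in\varphi^{-m}(Y^s)$ we have $o_x(a)=P(q^{a/p^m})$, where $P(y)$ converges on $w_{s_0}(y-1)\ge r/p^m$. Since $r<\frac p{p-1}$, the term $(y-1)^{p^m}$ strictly dominates $y^{p^m}-1$ for the Gauss valuation of this disc. Weierstrass division gives
\[
P(y)=\sum_{0\le j<p^m}y^jP_j(y^{p^m}),
\]
with each $P_j$ converging on $w_{s_0}(y-1)\ge r$. By Lem.~\ref{l:y}, $o_x\in\bigoplus_\alpha y^\alpha\cA^{s_0}$. The summands are $G_K$-stable, so each component of $o_x$ is invariant. Thus $x\in\sum u^\alpha D^{s_0}_\cA$, and $D^{s_0}_\cA$ generates $\tD^{s_0}$.

\textbf{Step 3.} (Necessity.) Suppose that $D^{s_0}_\cA$ generates $\tD^{s_0}$. Let $s=s_0/p^m$ with $m$ large. Apply Lem.~\ref{l:taylor} over a layer $K_j$ with $b'<p^jb$, and transport by $\varphi^j$. We find that $o_x(a)=\Tay_x(q^a)$ for $x\in Y^s$ and $a\in p^j\Zp$. In particular $Y^s\subset D^s_\cL$. By Lem.~\ref{l:la}(2), after increasing $m$, $Y^s$ is spanned by $\varphi^m(D^{s_0}_\cA)$.

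Apply Lem.~\ref{l:y} to a basis of $D^{s_0}_\cA$, with a common $r<\frac p{p-1}$. It follows that for every $x\in Y^s$ we have $o_x(a)=P_x(q^a)$ on all of $\Zp$, with $P_x$ converging on $w_s(y-1)\ge r/p^m$. Comparing values near $a=0$ gives $P_x=\Tay_x$. So the intrinsic generic radius of convergence of $Y^s$ is at least $p^{-r/p^m}$.

By the theorem of Crew, Matsuda and Tsuzuki \cite[Thm.~5.23]{Ked05}, this radius equals $|u|^{b'}=p^{-sb'/e}$ for small $s$. Hence $b'\le er/s_0<b$, and Lem.~\ref{l:taylor} applies over $K$. Now $G^b$ acts by Taylor series on both $\bB'^s$ and $Y^s$, and therefore on $\bB'^s\otimes Y^s$. It thus fixes the horizontal subspace $\mathcal D$.
\end{proof}

\section{Verification: all Galois representations}\label{s:all}

In this section $s=4/3$, so that $\nu_1\le4/3$ and $\sum_{m\ge1}\nu_m\le8/3$. We write $O(j)$ for an element, matrix or function with $w_s\ge j$. For $h=\sum h_iu^i\in\bB^s$ put
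\[
f_h(a)=\sum_{k\ge1}\frac{(at)^k}{k!}\partial^{k-1}h=h_0ta+\sum_{i\ne0}h_iu^i\,\frac{q^{ia}-1}i .
\]
By Prop.~\ref{p:local}, these are the elements of $Z^1(\cA^s)$ for the trivial module. The second expression shows that $w_s(\Delta^kf_h(0))\ge w_s(h)+k\nu_0$ for $k\ge1$, with equality for $k=1$.

We run a Tate--Sen approximation whose constants do not depend on $K$.

\begin{lemma}\label{l:linear}
Let $z:G_K\to\tB^s$ be continuous, with $z=O(j)$ and coboundary $dz=O(j')$, where $j'\ge j+3$ are integers. Then
\[
z=dx+f_h\circ c+O(j'-3)
\]
for some $x\in\tB^s$ and $h\in\bB^s$ with $x=O(j-5)$ and $th=O(j-5)$.
\end{lemma}
\begin{proof}
The group $\Gal(K_{\mathrm{cyc}}/K)$ has a subgroup $\Zp$ of index dividing $2(p-1)$. By Thm.~\ref{t:input}(1) and the Hochschild--Serre sequence, $p^3$ kills $H^2$ of $G_K$ with coefficients in the unit ball of $\tB^s$. So after changing $z$ by $O(j'-3)$ we may assume that it is a cocycle. By Thm.~\ref{t:input}(1) for $K_\infty$, after subtracting some $dx_1$ with $x_1=O(j-1)$ it vanishes on $G_\infty$. Then $z=f\circ c$ with $f=O(j-1)$.

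By Prop.~\ref{p:local}, $f=o_x-x+f_h$ for some $h$ and some $G_\infty$-invariant $x$. We can absorb $x^{(0)}$ into $h$. Put $A_0=w_s(h)$ and $A_m=w_s(x^{(m)})$ for $m\ge1$; we may assume that these are not all infinite. Let $k$ be the first integer given by Lem.~\ref{l:newton}. By the equality cases above and in Lem.~\ref{l:la}(1),
\[
j-1\le w_s(\Delta^kf(0))=\cN(k)\le\cN(1)+\tfrac83 .
\]
So $A_m+\nu_m\ge j-\frac{11}3$ for all $m$, which gives both bounds.
\end{proof}

\begin{prop}\label{p:small}
If $G_K$ acts on some basis of $\tD^s$ by matrices $U(g)=1+O(12)$, then $W$ is $0$-analytic.
\end{prop}
\begin{proof}
For a square matrix $P$ over $\bB^s$ with $tP=O(7)$, put
\[
U_P(g)=\sum_{k\ge0}\frac{(c(g)t)^k}{k!}(\partial+P)^k(1).
\]
This is the matrix of $\exp(c(g)t\partial)$ for the connection with matrix $P$. It is a cocycle, because $g$ acts on $\bB^s$ by $\exp(c(g)t\partial)$ and $g(t)=\chi(g)t$. It is trivial on $G_\infty$. As a function of $c(g)$ it has rate $\ge\nu_0>\frac s{p-1}$.

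Each factor $t\partial$ or $tP$ has valuation $\ge\nu_0>\frac1{p-1}$, and $v_p(k!)\le\frac{k-1}{p-1}$. Expanding the powers, we get, for $j\ge12$ and $th=O(j-5)$,
\[
U_P=1+O(7),\qquad U_{P+h}=U_P+f_h\circ c+O(j+1).
\]

Suppose that $U=U_P+z$ with $z=O(j)$ and $j\ge12$. We start with $P=0$ and $j=12$. The two cocycle relations give $dz=O(j+7)$. By Lem.~\ref{l:linear}, applied to each entry, $z=dx+f_h\circ c+O(j+4)$ with $x,th=O(j-5)$. Then
\[
(1+x)\,U(g)\,g(1+x)^{-1}=U(g)-dx(g)+O(j+2)=U_{P+h}(g)+O(j+1).
\]
Iterating, we obtain in the limit a basis whose cocycle is some $U_P$. This basis lies in $D^s_\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}(2)]
Let $T\subset V$ be a stable lattice and $l=\lceil\log_2d\rceil+12$.

\textbf{Step 1.} (Ramification of $T/p^{13}$.) A $p$-subgroup of $\GL_d(\Z/p^{13})$ has a normal filtration with $l$ elementary abelian quotients. Indeed, twelve come from the congruence subgroups. The others come from the groups $1+\mathfrak n^{2^i}$, where $\mathfrak n$ denotes the strictly upper triangular matrices over $\mathbb F_p$.

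An elementary abelian $p$-extension of a finite extension $F/K$ has upper breaks $\le e_F\frac p{p-1}$. Beyond its last break, the Herbrand function $\psi_{F/K}^{-1}$ has slope $e/e_F$. So each of the $l$ steps raises the largest break over $K$ by at most $b$. Hence $G_K^x$ acts trivially on $T/p^{13}$ for $x>lb$.

We have $e(2l-1+\frac p{p-1})>lb$. So by \eqref{eq:ram}, after replacing $K$ by $K_{2l-1}$, we may assume that $G^b$ acts trivially on $T/p^{13}$. Since $2l-1+14=2\lceil\log_2d\rceil+37$, it remains to show that $n(V)\le14$ in this case.

\textbf{Step 2.} (A nearly invariant basis.) Let $G$ be the image of $G_K$ in $\GL(T/p^{13})$. Then $G=\Gal(\bE'/\bE)$ with $\bE'$ as in Lem.~\ref{l:taylor}. Let $x$ generate $\mathcal O_{\bE'}$ over $\mathcal O_\bE$, and put $X=[x^{1/p^2}]$. Consider the functions $\sigma\mapsto\sigma(X)^i$, $0\le i<|G|$, in $\tB^s\otimes\Map(G,\Zp)$. They are fixed by $G_\infty$.

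By \eqref{eq:teich} and the bound on the different, the differences $\sigma X-\sigma'X$ are units, and for each $\sigma$
\[
\sum_{\sigma'\ne\sigma}w_s(\sigma X-\sigma'X)<3s/p^2\le1 .
\]
By Lagrange interpolation our functions form a basis. Its Vandermonde matrix is $O(0)$, with inverse $O(-1)$.

For $g\in G^b\cap G_{K_{14}}$, Lem.~\ref{l:taylor}(2) and \eqref{eq:teich} give $w_s(g\sigma X-\sigma X)\ge\min_{i\ge0}(i+p^{12-i})=13$. As $G_{K_{14}}=(G^b\cap G_{K_{14}})G_\infty$, this group acts on our basis by matrices $1+O(12)$.

\textbf{Step 3.} The lattice $T'=T\otimes\Map(G,\Zp)$ is isomorphic modulo $p^{13}$ to $\Map(G,\Zp)^d$. So $\tB^s\otimes T'$ also has a basis on which $G_{K_{14}}$ acts by $1+O(12)$. By Prop.~\ref{p:small} over $K_{14}$, $T'[1/p]$ is $14$-analytic. So is its direct summand $V$.
\end{proof}

\section{The $(\varphi,\Theta)$-complex}\label{s:Theta}

The operator $\vartheta=\Delta/\mu_1$ is surjective on $\cF^I$ with kernel the constants, but it does not commute with $G_K$. We correct it by an automorphism.

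\subsection{A universal operator}
Let $\fa=(p,\mu_1,u)\subset\Ainf$; this ideal contains $\xi$. Put $\sfb_k(a)=\mu_1^k\binom ak$, so that $\vartheta\sfb_k=\sfb_{k-1}$ and $y=\sum\xi^k\sfb_k$. Let
\[
F=\widehat{\bigoplus}_{k\ge0}\Ainf\,\sfb_k(a),\qquad F_2=\widehat{\bigoplus}_{k\ge0}F\,\sfb_k(a'),
\]
with $\fa$-adic completions. These are rings of $\Ainf$-valued functions of $a$, respectively of $(a,a')$.

Let $\varphi$ act on values, and put $\delta(f)=(\varphi(f)-f^p)/p$. We have $\varphi(\sfb_k)=\xi^k\sfb_k$ and
\begin{equation}\label{eq:delta}
\delta(\sfb_k)=\frac{\xi^k-\mu_1^{(p-1)k}}p\,\sfb_k+\mu_1^{pk}\,\frac{\binom ak-\binom ak^p}p .
\end{equation}
The first fraction lies in $\Ainf$, and the second is an integer-valued polynomial of degree $\le pk$. So $F$ and $F_2$ are $\delta$-rings.

We have $E(uy)-E(u)\in u\xi F$. Hence $\eta=\xi/E(uy)$ is a unit of $F$, congruent modulo $u$ to $\eta_0=\xi/E(u)\in\Ainf^\times$. Define elements of $F_2$ by
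\[
z=\frac{q^{a'}-1}{E(uq^a)}=\eta(a)\sum_{k\ge1}\xi^{k-1}\sfb_k(a'),\qquad z_k=\prod_i\delta^i(z)^{k_i},
\]
where $k=\sum k_ip^i$ is the expansion in base $p$.

\begin{lemma}\label{l:delta}
The $z_k$ form a topological basis of $F_2$ over $F$. Modulo $\fa$, their matrix in the basis $\sfb_k(a')$ is triangular and invertible, with entries in $\Ainf/\fa$.
\end{lemma}
\begin{proof}
Let $F_2^+$ be the $\delta$-ideal of functions vanishing at $a'=0$. We have $\varphi(F_2^+)\subset\xi F_2^+$ and $\delta(xf)=\delta(x)\varphi(f)+x^p\delta(f)$. So $\fa F_2^+$ is a $\delta$-ideal. We compute modulo this ideal, where $z\equiv\eta_0\sfb_1$. This already shows that the entries lie in $\Ainf/\fa$.

Filter by the degree in $a'$. The leading term of $\sfb_j\sfb_k$ is $\binom{j+k}j\sfb_{j+k}$. If $f$ has leading term $x\sfb_k$ with $k\ge1$, then $\delta(f)$ has degree $\le pk$. Its coefficient in degree $pk$ is $-x^p(pk)!/(p\,k!^p)$, by \eqref{eq:delta} and the addition formula for $\delta$. The integers $(p^{i+1})!/(p\,(p^i)!^p)$ and $k!/\prod_i(p^i)!^{k_i}$ are prime to $p$. So the leading term of $z_k$ is a unit times $\sfb_k$. The first assertion follows by $\fa$-adic completeness.
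\end{proof}

\begin{construction}
Let $\ell:F_2\to F$ be the coefficient of $z_1$, and put $\ell_k=\ell(\sfb_k(a'))$. For $f\in F$ we have $f(a+a')=\sum_k(\vartheta^kf)(a)\,\sfb_k(a')\in F_2$. Define
\[
\Theta f=\ell\big(f(a+a')\big)=U\vartheta f,\qquad\text{where}\quad U=\sum_{k\ge1}\ell_k\vartheta^{k-1}.
\]
\end{construction}

\begin{prop}\label{p:Theta}
The operator $U$ is an $\Ainf$-linear automorphism of $F$, and $\Theta$ commutes with $G_K$.
\end{prop}
\begin{proof}
By Lem.~\ref{l:delta}, $U$ is congruent modulo $\fa$ to a power series in $\vartheta$ with coefficients in $\Ainf/\fa$ and constant term $\eta_0^{-1}$. Since $\vartheta$ is locally nilpotent on $F/\fa F$, the operator $U$ is invertible modulo $\fa$, hence invertible.

Let $G_K$ act on $F_2$ by $(g*h)(g\cdot a,\chi(g)a')=g(h(a,a'))$. This action is semilinear over $F$, commutes with $\delta$, and fixes $z$. So it fixes every $z_k$ and commutes with $\ell$. The map $f\mapsto f(a+a')$ is equivariant, because $g\cdot a+\chi(g)a'=g\cdot(a+a')$.
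\end{proof}

\subsection{Cohomology comparison}

\begin{proof}[Proof of Theorem \ref{t:C}]
\textbf{Step 1.} (The operators.) For $I\subset(0,p)$ we have $\cF^I=F\widehat\otimes_\Ainf\tD^I$, so $U^{\pm1}$ and $\Theta$ extend to $\cF^I$. By Prop.~\ref{p:Theta}, $\Theta$ is an equivariant bijection $\cF^I/\text{constants}\to\cF^I$. Put $\Phi=U\xi\varphi U^{-1}:\cF^I\to\cF^{I/p}$. From $\vartheta\varphi=\xi\varphi\vartheta$ we get $\Theta\varphi=\Phi\Theta$. Since $\Theta$ is surjective, $\Phi$ is equivariant too.

We claim that $D^I_\cF=D^I$ for $I$ close to $0$. Fix a small $s_1$ and a basis $\be$ of $D^{[s_1/p,s_1]}$. Its orbit functions have rate $\ge r$ on this interval, for some $r>0$. So $\varphi^j(\be)$ has rate $\ge r$ on $[s_1/p^{j+1},s_1/p^j]$. Scalars have rate $\ge\nu_0$. Hence all elements of $D^s$ have rate $>\frac s{p-1}$ once $s$ is small, and the claim follows from Prop.~\ref{p:basis}(1).

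Taking invariants, we obtain operators $\Theta:D^I\to D^I$ and $\Phi:D^I\to D^{I/p}$, and an isomorphism
\[
\big[D^I\xrightarrow\Theta D^I\big]\cong Z(\cF^I).
\]
All of these are compatible with restriction, so $\Theta$ and $\Phi$ act on $D$.

\textbf{Step 2.} (The comparison.) For small $s$ let $Z_s=[D^{(0,s]}\xrightarrow\Theta D^{(0,s]}]$, with Frobenius $(\varphi,\Phi)$. Let $C_s$ be the fibre of Frobenius minus restriction, $Z_s\to Z_{s/p}$. Then $C_s$ is a subcomplex of $R_{(0,s]}$, and $C_{\varphi,\Theta}(D)=\varinjlim_sC_s$. This defines the comparison map.

Restriction and Frobenius are homotopic as maps $C_s\to C_{s/p}$, through the identity of $Z_{s/p}$. The same holds for $R_{(0,s]}$. So on cohomology we may form the direct limit over $s/p^m$ along Frobenius. By Lem.~\ref{l:fund} we may also replace $(0,s/p^m]$ by $[s/p^{m+1},s/p^m]$.

Now apply $\varphi^{-m}$. The transition maps become the inclusions between the spaces
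\[
\varphi^{-m}(\cF^{I/p^m})=\{f:\mu_{m+1}^{-k}\Delta^kf(0)\to0\},\qquad I=[s/p,s]\ \text{ or }\ [s/p,s/p].
\]
The union of these spaces is $\cL^I$, by \eqref{eq:nu} and Lem.~\ref{l:rate}(2). So on cohomology the comparison map is induced by
\[
\operatorname{Fib}\big(Z(\cL^{[s/p,s]})\xrightarrow{\varphi-1}Z(\cL^{s/p})\big)\subset R_{[s/p,s]} .
\]
This is a quasi-isomorphism by Prop.~\ref{p:lacoh}.
\end{proof}

\section{Counterexamples and final remarks}\label{s:final}

\begin{prop}\label{p:sharp}
Let $V_n$ be the permutation representation on $G_K/G_{K_{n+1}}=\Z/p^{n+1}$. It is trivial on $G_K^x$ for $x>e(n+\frac p{p-1})$.
\begin{enumerate}
\item No model $M$ of level $n$ of its $(\varphi,\tau)$-module satisfies $C_{\varphi,\nn}(M)\simeq\RG(G_{K_n},V_n)$.
\item There is a representation $V'$ with the same triple $(D,\varphi,\nn)$ as $V_0$, but with $\dim H^0(G_K,V')\ne\dim H^0(G_K,V_0)$.
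\end{enumerate}
\end{prop}
\begin{proof}
The first sentence holds because $e(n+\frac p{p-1})$ is the largest break of $K_{n+1}/K$.

Let $M$ be a model of level $n$, with Frobenius matrix $P\in\GL_d(\cR_{n+1})$. The coordinates $x$ of an element of $D^{\varphi=1}$ satisfy $\varphi(x)=P^{-1}x$. If $\varphi(x)$ converges on $(0,s]$, then $x$ converges on $(0,ps]$. By iteration, $x$ has entries in $\cR_n$. Hence
\[
H^0(C_{\varphi,\nn}(M))=H^0(C_{\varphi,\nn}(D))\supset V_n^{G_{K_{n+1}}}.
\]
The last space is strictly larger than $V_n^{G_{K_n}}$, since it contains the indicator function of $0$. This proves (1).

For (2), let $V'$ be the permutation representation on $\Z/p$ for the action $a\mapsto\chi(g)a$. It agrees with $V_0$ on $G_{K_1}$, so the two triples are isomorphic. But $G_K$ has at least two orbits for $V'$, and only one for $V_0$.
\end{proof}

\begin{remark}
Let $K/\Qp$ be finite and $V=\Qp$, so that $M_n=\cR_n$. By Thm.~\ref{t:A}, $H^1(C_{\varphi,\nn}(\cR_n))$ has dimension $p^n[K:\Qp]+1$, and the proof computes it on a single closed annulus. So for imperfect modules the cohomology on a closed annulus depends on the annulus. For such modules, the reductions to a closed interval in \cite[Lems.~9.4, 10.14]{GZ} should therefore be read with a direct limit over the interval. We have not used those statements. The conclusion \eqref{eq:GZ} is unaffected, since it follows from Thm.~\ref{t:A}.
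\end{remark}

\end{document}
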